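\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Global faithfulness of Weyl-Papapetrou coordinates outside a star:\\
A convexity theorem, a counterexample, and exponential error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A numerical model of a rotating star is usually compared with an analytical
vacuum metric by transforming its quasi-isotropic coordinates to
Weyl-Papapetrou coordinates. This presupposes that the latter label each
exterior point once and only once. We prove that they do so everywhere outside
the convex hull of the matter, provided that the meridional pressure is
nonnegative. There is no restriction on the equation of state, the rotation law
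or the compactness. The convex hull cannot be replaced by the body itself: we
construct smooth asymptotically flat space-times, vacuum outside a topological
ball, whose Weyl coordinates are two-to-one near a vacuum point. We also write
the transformation and its inverse in closed form. Finally, we use the
injectivity of the transformation to bound, independently of the stellar model,
the error of a scheme that needs neither numerical derivatives nor an
integration path. The error decays exponentially with the number of data
points, at a rate that is optimal for the class of sources enclosed in a given
sphere.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Analytical metrics with a few adjustable parameters are widely used to describe
the exterior of rotating neutron stars \cite{Manko,BS,PA13,P17}. They are
written in Weyl-Papapetrou coordinates $(\rho,z)$, in which the vacuum
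equations take their simplest form. The numerical models against which they are
tested \cite{KEH,SF,Gour} are written in quasi-isotropic coordinates
$(r,\theta)$, which cover the interior of the star as well. Every such test
therefore depends on the transformation between the two systems.

The coordinate $\rho$ is read directly from the metric, while $z$ is its
harmonic conjugate. Pappas and Apostolatos \cite{PA08} pointed out that the
Cauchy-Riemann equations for $z$ must be integrated along a path that avoids
the matter. They proposed such a path, and estimated that the trapezoid rule on
a grid of about $300\times300$ points leaves a relative error of up to
$10^{-6}$ in $g_{tt}$. Their prescription was carried over to other coordinate
systems in \cite{PA13}. In \cite{P17} it was used together with the asymptotic
expansion of Butterworth and Ipser \cite{BI}.

These works construct the function $z$, but they do not show that $(\rho,z)$
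is a coordinate system. The gradient of $\rho$ could vanish somewhere, or two
distant points could receive the same pair of values. For black holes both
possibilities have been excluded \cite{Carter,CC}, by arguments that use
$\rho=0$ on the horizon. No such boundary condition holds on the surface of a
star. Global Weyl coordinates were assumed by Mars and Senovilla \cite{MS} in
their uniqueness theorem for the exterior field. Vera \cite{Vera} drew
attention to this gap, stated that spherical topology of the surface is enough
to close it, and deferred the proof to a separate work. We know of no published
proof for material bodies.

In this paper we show that spherical topology is not enough, and that convexity
together with nonnegative pressure is. The positive result also has a practical
consequence. A one-to-one conformal map obeys universal coefficient bounds, and
these let us replace the second-order integration of \cite{PA08}, and its
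estimated error, by an exponentially convergent formula with a proved error
bound.

In Sec.~\ref{sec:2} we state our assumptions and express the transformation as
an integral over the pressure. In Sec.~\ref{sec:3} we prove that it is
one-to-one outside the convex hull of the matter, and we invert it. In
Sec.~\ref{sec:4} we show that it can fail at any prescribed off-axis point
inside a convex body, once a narrow slot is cut to that point. In
Sec.~\ref{sec:5} we give the numerical scheme, its error bound and a matching
lower bound. Sec.~\ref{sec:6} summarizes the results and their limitations, and
the Appendix checks the formulas on spherical stars. We set $G=c=1$.

\section{The transformation in closed form}
\label{sec:2}

With $\varpi=r\sin\theta$ and $\zeta=r\cos\theta$, the quasi-isotropic line
element is
\be
\label{QI}
ds^2=-e^{2\nu}dt^2+B^2e^{-2\nu}\varpi^2(d\phi-\omega\,dt)^2
+e^{2\mu}(d\varpi^2+d\zeta^2),
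\ee
and the Weyl-Papapetrou line element is
\be
\label{WP}
ds^2=-f(dt-w\,d\phi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)
+\rho^2d\phi^2\right].
\ee
Comparing the determinants of the $(t,\phi)$ blocks gives $\rho=\varpi B$. This
function is defined in the matter too, and one of the Einstein equations reads
\cite{BI,Gour}
\be
\label{Ein}
\Delta\rho=S\equiv16\pi P e^{2\mu}\rho,\qquad
P\equiv\tfrac12\left(T^r_{\ r}+T^\theta_{\ \theta}\right),
\ee
where $\Delta=\p_\varpi^2+\p_\zeta^2$. For a perfect fluid $P$ is the pressure.
Since $\sqrt{-g}=e^{2\mu}\rho$, the measure $S\,d\varpi\,d\zeta$ equals
$8P\,dV$ integrated over $\phi$, where $dV=\sqrt{-g}\,d\varpi\,d\zeta\,d\phi$.

Our assumptions are the following.
\begin{itemize}
\item[(A1)] $\rho$ is $C^1$ on the half-plane $\varpi\ge0$. It vanishes on the
axis and is positive elsewhere.
\item[(A2)] $B\to1$ uniformly at infinity.
\item[(A3)] $\Delta\rho=S$ in the sense of distributions, where $S$ is bounded,
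nonnegative and of bounded support.
\end{itemize}
The first two express regularity, absence of horizons and asymptotic flatness.
The third holds for any finite fluid body with bounded nonnegative pressure,
however it rotates. Poloidal electric and magnetic fields have $P=0$, so they
may extend to infinity. We leave aside the trivial case $S=0$, in which
$\rho=\varpi$ and $z=\zeta$.

It is convenient to use the complex variables
\be
u=\zeta+i\varpi=re^{i\theta},\qquad Z=z+i\rho,
\ee
so that the rotation axis is the real line, and to extend $\rho$ to $\varpi<0$
as an odd function. Let $C$ be any compact convex set in the $u$-plane that is
symmetric about the axis and contains the support of $S$. Let $E$ be its
complement. We may take for $C$ the meridional section of the convex hull of
the star. If the star is convex, $E$ is then the section of its whole exterior.

Far from the star $\rho-\varpi$ is harmonic, odd and $o(r)$. Its Fourier series
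in $\theta$ therefore contains only negative powers of $r$, and
$\rho-\varpi=O(1/r)$. The Green function of the half-plane now gives
\be
\label{Green}
\rho(u)=\varpi-\frac1{2\pi}\int_{\Im a>0}S(a)
\ln\left|\frac{u-\bar a}{u-a}\right|d^2a ,
\ee
because the difference of the two sides is harmonic and vanishes on the axis
and at infinity. For $u\in E$ the right side is the imaginary part of
\be
\label{F}
F(u)=u-\frac{i}{2\pi}\int S(a)\,{\rm Log}\,\frac{u-\bar a}{u-a}\,d^2a
=u+\frac1{2\pi}\int S(a)\int_{-\Im a}^{\Im a}
\frac{dy}{u-\Re a-iy}\,d^2a .
\ee
The principal logarithm is cut along the segment from $\bar a$ to $a$, which
lies in $C$. Hence $F$ is holomorphic in $E$, with
$F(\bar u)=\overline{F(u)}$ and $F(u)=u+O(1/u)$. The second form shows that
$F-u$ is the Cauchy transform of a bounded density of compact support, so $F$
is continuous up to $\p C$. By (A1), so is its derivative
\be
\label{Fprime}
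F'=\p_\varpi\rho+i\,\p_\zeta\rho .
\ee

The transformation is thus $Z=F(u)$. Its real part is
\be
\label{zformula}
z=\zeta+\frac4\pi\int P\,\Theta\,dV,\qquad
\Theta={\rm Arg}\,\frac{u-\bar a}{u-a}\in(-\pi,\pi).
\ee
Here $\Theta$ is the signed angle that the diameter of the ring of matter
through $a$ subtends at the field point. This formula has a bounded kernel,
involves no path and no derivative, and holds throughout $E$. For an
equatorially symmetric star $z$ is odd in $\zeta$, so it is the coordinate
used in \cite{PA08}. The metric functions are \cite{BS,PA08}
\be
\label{funcs}
f=e^{2\nu}-\omega^2\rho^2e^{-2\nu},\qquad
fw=-\omega\rho^2e^{-2\nu},\qquad
e^{2\gamma}=\frac{fe^{2\mu}}{|F'|^2}.
\ee

If the matter lies in $r\le R$, we may expand the logarithm for $r>R$:
\be
\label{Laurent}
F(u)=u+\sum_{n\ge1}\frac{a_n}{u^n},\qquad
a_n=\frac{8}{\pi n}\int P\,r^n\sin n\theta\;dV .
\ee
The imaginary part of this series is the expansion of $B$ in \cite{BI}, with
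$a_1=-\tilde B_0$ and $a_3=-\tilde B_2$ in the notation of \cite{P17}. Green
functions for the equation for $B$ are likewise standard in numerical work
\cite{KEH}. We have only completed these known representations to a holomorphic
function on all of $E$.

Equation (\ref{Ein}) also measures the effect of a wrong path. The
Cauchy-Riemann equations say that $dz$ equals
$\alpha\equiv\p_\varpi\rho\,d\zeta-\p_\zeta\rho\,d\varpi$. By Stokes' theorem,
for a counterclockwise loop in the half-plane,
\be
\label{period}
\oint\alpha=-8\int_{\rm enclosed}P\,dV .
\ee
For an equatorially symmetric star, apply this to a large quarter disk, noting
that $\alpha$ vanishes along the equator. It follows that integrating along the
axis from the center underestimates $z$ above the north pole by exactly
$4\int P\,dV$, the integral being over the whole star. This is a systematic
shift of the kind identified in \cite{PA08}. Equation (\ref{period}) shows also
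that the full exterior of a torus with positive pressure carries no
single-valued $z$ at all.

\section{Faithfulness outside the convex hull}
\label{sec:3}

In this section we prove our main result.

\begin{theorem}
\label{th:main}
Assume (A1)--(A3). Then $F$ is one-to-one on the closure of $E$, and $F'\ne0$
in $E$. The half of $\p C$ in $\varpi\ge0$ is mapped onto a graph
$\rho=\rho_s(z)$, $z_-\le z\le z_+$, with $\rho_s$ positive between the
endpoints and zero at them. The region $E\cap\{\varpi\ge0\}$ is mapped onto the
half-plane $\rho\ge0$ with the set
$\{z_-\le z\le z_+,\ \rho\le\rho_s(z)\}$ removed.
\end{theorem}

The statement resembles the theorems of Gauss-Lucas type, which confine the
critical points of the potential of a positive source to its convex hull
\cite{Walsh,Magn}. Their proof does not apply here, because the source in
(\ref{Green}) competes with its negative image and with the term $\varpi$.
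Indeed, if one multiplies $S$ by a large constant in (\ref{F}), $F'$ acquires
zeros on the axis far from $C$. What excludes this is the positivity of $\rho$.
We exploit it through the reflection method of Alexandrov, in the form familiar
from elliptic equations \cite{GNN}. A dot denotes the Euclidean scalar product
in the $u$-plane.

\begin{lemma}
\label{lem}
Let $u_0\in\p C$ with $\Im u_0>0$. Let $n$ be a unit outward normal at $u_0$,
that is, $(a-u_0)\cdot n\le0$ for all $a\in C$. Then
$n\cdot\nabla\rho(u_0)>0$.
\end{lemma}

\noindent\textit{Proof.} Taking $a=\bar u_0$ shows that $\Im n\ge0$. Let $L$ be
the line through $u_0$ orthogonal to $n$, and consider the convex open set
\be
\Omega=\{u:\ \Im u>0,\ (u-u_0)\cdot n<0\}.
\ee
The mirror image of $u\in\Omega$ in $L$ is $u^*=u-2[(u-u_0)\cdot n]\,n$. It lies
outside $C$, and $\Im u^*\ge\Im u$ because $\Im n\ge0$. Therefore
\be
D(u)\equiv\rho(u^*)-\rho(u)
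\ee
satisfies $\Delta D=-S\le0$ in $\Omega$.

The boundary of $\Omega$ lies on $L$ and on the axis. On $L$ we have $D=0$. On
the axis we have $D=\rho(u^*)\ge0$, by (A1). At infinity
$D=\Im u^*-\Im u+o(1)$, so $\liminf D\ge0$. The minimum principle gives
$D\ge0$ in $\Omega$.

Up to a set of measure zero, $\Omega$ contains every point of the half-plane at
which $S>0$. Hence $D$ is not identically zero, and by the strong minimum
principle $D>0$ in $\Omega$. Hopf's boundary lemma \cite{GT}, whose barrier
proof applies to any $C^1$ superharmonic function, now shows that the inward
derivative of $D$ at $u_0$ is strictly positive. Since
$D(u_0-\tau n)=\rho(u_0+\tau n)-\rho(u_0-\tau n)$, this derivative equals
$2\,n\cdot\nabla\rho(u_0)$. \hfill$\square$

\medskip
\noindent\textit{Proof of Theorem \ref{th:main}.} The set $C$ has interior
points, since $S\neq0$. Thus $\p C$ is a rectifiable Jordan curve that meets
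the axis at two points. Follow its upper half by arc length $\ell$, from the
south pole to the north pole. At almost every point the unit tangent is $-in$,
and by (\ref{Fprime})
\be
\label{mono}
\frac{dz}{d\ell}=\Re(-inF')=n\cdot\nabla\rho>0 .
\ee
To integrate this relation along $\p C$ itself, integrate $F'$ along slightly
dilated copies of the curve and use the continuity of $F$ and $F'$ up to
$\p C$.

Thus $z$ increases strictly along the upper half of $\p C$, while $\rho>0$
except at its ends. The image is a graph as stated, and the lower half of
$\p C$ is mapped to its mirror image. So $F$ maps $\p C$ one-to-one onto a
Jordan curve $J$, preserving the orientation.

Let $Z\notin J$. Since $F(u)=u+O(1/u)$, the image of a large circle winds once
around $Z$. By the argument principle, the number of solutions of $F(u)=Z$ in
$E$, counted with multiplicity, is one minus the winding number of $J$ around
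$Z$. This number is one if $Z$ lies outside $J$, and zero if $Z$ lies inside.
No point of $E$ is mapped to $J$ either, because $F$ is an open map and would
then take values inside $J$. Hence $F$ is a bijection of $E$ onto the exterior
of $J$, with $F'\ne0$. It preserves the upper half-plane by (A1).
\hfill$\square$

\medskip
In particular, the denominator of $e^{2\gamma}$ in (\ref{funcs}) never vanishes
in $E$. Ergoregions are allowed: on an ergosurface $f=0$ and the
parametrization by $(f,w,\gamma)$ degenerates, but the coordinates remain
regular.

The inverse transformation now exists globally, and we can write it down. The
function $F^{-1}(Z)-Z$ is holomorphic outside $J$, continuous up to $J$, and
zero at infinity. We apply Cauchy's formula on the rectifiable curve $J$ and
substitute $Z'=F(v)$. Since $\oint_J Z'dZ'/(Z-Z')=0$ for $Z$ outside $J$, we get
\be
\label{inverse}
u=Z+\frac1{2\pi i}\oint_{\p C}\frac{v\,F'(v)}{Z-F(v)}\,dv ,
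\ee
with $\p C$ traversed counterclockwise. This holds on the whole image of $E$.
For $|Z|>\max_{\p C}|F|$ we may expand the denominator and integrate by parts:
\be
\label{invseries}
u=Z-\sum_{n\ge1}\frac{[u^{-1}]F^n}{n\,Z^n},
\ee
where $[u^{-1}]F^n$ is the coefficient of $1/u$ in the $n$th power of
(\ref{Laurent}). This is Lagrange's inversion series. With equatorial symmetry
the even $a_n$ vanish, and it begins
\be
\label{invsym}
re^{i\theta}=Z-\frac{a_1}{Z}-\frac{a_3+a_1^2}{Z^3}
-\frac{a_5+4a_1a_3+2a_1^3}{Z^5}-\cdots .
\ee
The return from $(\rho,z)$ to $(r,\theta)$, for which \cite{PA08} had no direct
method, is therefore explicit in the same stellar data as the forward map.

\section{Failure inside the convex hull}
\label{sec:4}

One might expect Theorem \ref{th:main} to extend to the whole exterior whenever
the body is a topological ball, since $z$ is then single-valued. We now show
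that it does not.

\begin{theorem}
\label{th:counter}
Let $C$ be the section of a smooth convex body of revolution, and let $u_c$ be
an interior point of $C$ off the axis. There is a smooth body $K$,
diffeomorphic to a ball and obtained by cutting an arbitrarily narrow
axisymmetric slot from the surface to $u_c$, with the following property. For
every $M>0$ there is a smooth, static, asymptotically flat metric of the form
(\ref{QI}) on $\mathbb R^4$, of mass $M$, which satisfies (A1)--(A3), is vacuum
outside $K$, and has $d\rho=0$ at the vacuum point $u_c$. Near $u_c$ the map to
$(\rho,z)$ is two-to-one.
\end{theorem}

A critical point of $\rho$ is easy to produce, but in general it makes the
metric singular. The main task is to choose $\nu$ so that it does not. We
construct the three metric functions in turn. Subscripts $u$ and $\bar u$
denote the complex derivatives, $\p_u=\frac12(\p_\zeta-i\p_\varpi)$.

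\medskip
\noindent\textit{The function $\rho$.} Shift $\zeta$ so that $u_c=i\varpi_c$.
For small $\delta>0$ put $h=\varpi_c+\delta$, and let $T\subset C$ be the
closed disk of radius $\delta/2$ about $ih$. Fix a smooth radial function
$\chi\ge0$ of unit integral, supported in the disk of radius $1/2$, and set
\be
S(u)=\frac{m}{\delta^2}\,\chi\!\left(\frac{u-ih}{\delta}\right),\qquad
m=\frac{\pi(h^2-\varpi_c^2)}{h}\le2\pi\delta .
\ee
Define $\rho$ by (\ref{Green}). On $T$ the integral there is
$O(\delta|\ln\delta|)$, so $\rho>0$ on $T$ if $\delta$ is small. The minimum
principle then gives $\rho>0$ for all $\varpi>0$. Outside $T$ the source acts
as a point source at $ih$, and
\be
\label{saddle}
2i\rho_u=\p_\varpi\rho+i\,\p_\zeta\rho
=1-\frac{mh/\pi}{u^2+h^2}=\frac{u^2+\varpi_c^2}{u^2+h^2}.
\ee
The only zero of $\rho_u$ in $\varpi\ge0$ outside $T$ is thus a simple zero at
$u_c$.

Since $\rho$ is smooth and odd in $\varpi$, $B=\rho/\varpi$ is a smooth
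function on $\mathbb R^3$. It is positive, on the axis too by (\ref{saddle}).
It is real analytic outside the solid torus generated by $T$, and it equals
$1+O(r^{-2})$. We cut the slot so that it contains $u_c$ and stays away from $T$
and from the axis. This defines $K$.

\medskip
\noindent\textit{The function $\nu$.} Consider the uniformly elliptic operator
${\cal L}=\nabla\cdot(B\nabla)$ on Euclidean $\mathbb R^3$. Its Green function
obeys the standard bounds $|{\cal G}(x,y)|\le{\rm const}\,|x-y|^{-1}$ and
$|\nabla_x{\cal G}(x,y)|\le{\rm const}\,|x-y|^{-2}$ for $y$ near $x$. The first
bound holds for all $y$, so by interior estimates $\nabla_x{\cal G}\to0$ as
$y\to\infty$.

Let $U$ be a small ball centered on the axis, in the interior of $K$ and
disjoint from the torus. For a smooth axisymmetric $\sigma$ supported in $U$,
the decaying solution of ${\cal L}\nu=\sigma$ is smooth and axisymmetric. It
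behaves as $-M/r+O(r^{-2})$, with $4\pi M=\int\sigma\,d^3x$.

We claim that $M$ and the two components of $\nabla\nu(u_c)$ can be given
arbitrary values by the choice of $\sigma$. They depend linearly on $\sigma$.
If the claim were false, there would be a number $k$ and a meridional vector
$e$, not both zero, such that
\be
k\int\sigma\,d^3x+e\cdot\nabla\nu(u_c)=0
\ee
for all such $\sigma$. Let $g(y)$ be the average of
$e\cdot\nabla_x{\cal G}(x,y)$ as $x$ runs over the circle generated by $u_c$.
This function is axisymmetric and locally integrable, tends to zero at
infinity, and solves ${\cal L}g=0$ off the circle. It satisfies
\be
\label{dual}
e\cdot\nabla\varphi(u_c)=\int g\,{\cal L}\varphi\;d^3y
\ee
for every smooth, decaying, axisymmetric $\varphi$ with ${\cal L}\varphi$ of
compact support. Hence $k+g=0$ in $U$.

The complement of the circle and the torus is connected, and $g$ is analytic
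there because $B$ is. So $k+g=0$ throughout this complement. Letting
$y\to\infty$ gives $k=0$, and then $g=0$ almost everywhere near the circle.
Taking $\varphi$ in (\ref{dual}) supported near the circle gives $e=0$. This
contradiction proves the claim.

We may therefore choose $\sigma$ so that $M$ has the prescribed value and
\be
\label{tune}
\rho_{uu}+2\rho\,\nu_u^2=0\qquad\text{at }u_c .
\ee

\medskip
\noindent\textit{The function $\mu$.} Shrink $K$ slightly to a body $K'$ of the
same topology that still contains $U$ and the torus. Outside $K'$ the equations
$\Delta\rho=0$ and ${\cal L}\nu=0$ read
\be
\label{vac}
\rho_{u\bar u}=0,\qquad
2\rho\,\nu_{u\bar u}+\rho_u\nu_{\bar u}+\rho_{\bar u}\nu_u=0 .
\ee
In that region, for $u\ne u_c$, define
\be
X=\frac{\rho_{uu}+2\rho\,\nu_u^2}{2\rho_u}.
\ee
From (\ref{vac}) we find
\be
X_{\bar u}=\frac{\rho_{\bar u}\nu_u^2+2\rho\,\nu_u\nu_{u\bar u}}{\rho_u}
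=-|\nu_u|^2 .
\ee
By (\ref{tune}) and the simplicity of the zero of $\rho_u$, $X$ is bounded near
$u_c$. Subtracting a smooth local solution of $Y_{\bar u}=-|\nu_u|^2$ leaves a
bounded holomorphic function, whose singularity is removable. Thus $X$ is
smooth at $u_c$.

Since $X_{\bar u}$ is real, the real form $X\,du+\bar X\,d\bar u$ is closed.
The part of the half-plane outside $K'$ is simply connected, so there is a
smooth real function $\eta$ on it with $\eta_u=X$. Away from $u_c$ we can write
\be
\label{quad}
\eta=\ln|2\rho_u|+\gamma,\qquad \gamma_u=\frac{\rho\,\nu_u^2}{\rho_u}.
\ee
The derivative $\gamma_u$ is $O(r^{-3})$ and vanishes on the axis. We fix the
constant in $\eta$ so that $\gamma\to0$ at infinity. Then $\gamma=0$ on both
exterior parts of the axis, where $|2\rho_u|=B$. Moreover
$X(\bar u)=\overline{X(u)}$. So $\eta-\ln B$ is smooth, even in $\varpi$, and
zero on the axis.

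Multiply $\eta-\ln B$ by a smooth axisymmetric cutoff that is zero near $K'$
and one outside $K$. This extends $\eta$ to all of $\mathbb R^3$, with
$(e^{2\eta}-B^2)/\varpi^2$ smooth. Consequently
\be
\label{example}
ds^2=-e^{2\nu}dt^2+e^{-2\nu}\left[\rho^2d\phi^2
+e^{2\eta}(d\varpi^2+d\zeta^2)\right]
\ee
is a smooth asymptotically flat metric on $\mathbb R^4$ with a regular axis. It
has the form (\ref{QI}) with $\omega=0$ and $\mu=\eta-\nu$.

Outside $K$, and away from $u_c$ and the axis, $(\rho,z)$ are local
coordinates. In them (\ref{example}) becomes (\ref{WP}) with $f=e^{2\nu}$ and
$w=0$, while (\ref{vac}) and (\ref{quad}) become
\be
\nu_{\rho\rho}+\frac{\nu_\rho}{\rho}+\nu_{zz}=0,\qquad
\gamma_\rho=\rho(\nu_\rho^2-\nu_z^2),\qquad
\gamma_z=2\rho\,\nu_\rho\nu_z .
\ee
These are Weyl's static vacuum equations. By continuity the Ricci tensor
vanishes everywhere outside $K$, including at $u_c$. Inside $K$ the Einstein
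tensor defines the matter, and $P\ge0$ by (\ref{Ein}). Finally, (\ref{saddle})
shows that $Z-Z(u_c)$ has a double zero at $u_c$. This proves Theorem
\ref{th:counter}. \hfill$\square$

\medskip
The exterior of $K$ is static, simply connected and asymptotically flat, and
its boundary is a topological sphere. The function $\rho$ is fixed by the two
Killing fields, so its critical point is not a coordinate effect. The statement
announced in \cite{Vera} therefore requires a further hypothesis. The
uniqueness proofs of \cite{MS,Vera} are unaffected whenever global Weyl
coordinates exist, and Theorem \ref{th:main} supplies these coordinates for
convex bodies satisfying (A1)--(A3).

\section{Bounds on numerical errors}
\label{sec:5}

We now compute $z$ from finitely many vacuum values of $\rho=\varpi B$. Let
\be
u=\psi(\xi)=c\,\xi+c_0+O(1/\xi),\qquad c>0,
\ee
be the conformal map of $|\xi|>1$ onto $E$. Its coefficients are real, by
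symmetry. If $C$ is the section of a sphere of radius $R$ that encloses the
star, then $\psi=R\,\xi$. To come closer to the poles of a flattened star, one
may use an enclosing spheroid with equatorial and polar semi-axes $R_e$ and
$R_p$, for which
\be
\psi(\xi)=\frac{R_e+R_p}{2}\,\xi-\frac{R_e-R_p}{2\,\xi}.
\ee

Choose $s>1$ and an integer $N\ge2$. For $j=1,\dots,N-1$ let
$\theta_j=\pi j/N$, and let $\rho_j$ be the value of $\rho$ at
$\psi(se^{i\theta_j})$. We approximate $G=F\circ\psi$ by
\be
\label{scheme}
G_N(\xi)=c\,\xi+c_0+\sum_{n=1}^{N-1}\beta_n\left(\frac s\xi\right)^n,\qquad
\beta_n=\frac2N\sum_{j=1}^{N-1}(c\,s\sin\theta_j-\rho_j)\sin n\theta_j .
\ee
In the spherical case the data lie on the single meridian $r=r_0\equiv sR$, and
the recipe becomes
\be
\label{recipe}
z\simeq r\cos\theta+\sum_{n=1}^{N-1}\beta_n\left(\frac{r_0}{r}\right)^n
\cos n\theta,\qquad
\beta_n=\frac{2r_0}{N}\sum_{j=1}^{N-1}
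[1-B(r_0,\theta_j)]\sin\theta_j\sin n\theta_j .
\ee

Trigonometric interpolation of an analytic function is well known to converge
geometrically \cite{TW}, with a constant that depends on the function. Here
Theorem \ref{th:main} fixes that constant for all stars at once.

\begin{theorem}
\label{th:error}
Assume (A1)--(A3). For every $|\xi|>1$, with $\lambda=1/\min(s,|\xi|)$,
\be
\label{bound}
|G-G_N|\le\frac{2c\,\lambda^N}{\sqrt{N(1-\lambda^2)}},\qquad
|G'-G_N'|\le\frac{2c\sqrt N\,\lambda^N}{|\xi|\,(1-\lambda^2)} .
\ee
If each $\rho_j$ has an error of at most $\varepsilon$, the resulting change in
$G_N$ is at most $\varepsilon\sqrt{2N}$ throughout $|\xi|\ge s$.
\end{theorem}

\noindent\textit{Proof.} Write $G=c\,\xi+c_0+\sum_{n\ge1}b_n\xi^{-n}$, with
$b_n$ real. By Theorem \ref{th:main}, $G$ is one-to-one in $|\xi|>1$.
Gronwall's area theorem \cite{Duren} states that every one-to-one holomorphic
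function of this form obeys
\be
\label{area}
\sum_{n\ge1}n\,b_n^2\le c^2 .
\ee
Taking imaginary parts at the nodes gives
\be
c\,s\sin\theta_j-\rho_j=\sum_{n\ge1}b_ns^{-n}\sin n\theta_j .
\ee
For $1\le n,n'<N$ we have
$\frac2N\sum_j\sin n\theta_j\sin n'\theta_j=\delta_{nn'}$, so (\ref{scheme})
reproduces each term of $G$ with $n<N$ exactly. For $n\ge N$ the vector
$(\sin n\theta_j)_j$ is either zero or $\pm(\sin n'\theta_j)_j$ for some
$n'<N$. Such a term contributes to $G_N$ either nothing or
$\pm b_ns^{-n}(s/\xi)^{n'}$.

The modulus of this contribution is at most $|b_n|s^{-n}$ if $|\xi|\ge s$. It
is at most $|b_n||\xi|^{-n}$ if $|\xi|\le s$, because $n'<n$. In both cases it
is bounded by $|b_n|\lambda^n$, as is the omitted term $b_n\xi^{-n}$. By the
Cauchy-Schwarz inequality and (\ref{area}),
\be
|G-G_N|\le2\sum_{n\ge N}|b_n|\lambda^n
\le2c\left(\sum_{n\ge N}\frac{\lambda^{2n}}{n}\right)^{1/2},
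\ee
which gives the first bound. Differentiation multiplies each of the terms by at
most $n/|\xi|$. The second bound follows in the same way, using
$\sum_{n\ge N}n\lambda^{2n}\le N\lambda^{2N}/(1-\lambda^2)^2$.

Finally, orthogonality gives
$\sum_n(\delta\beta_n)^2=\frac2N\sum_j(\delta\rho_j)^2\le2\varepsilon^2$, and
so $\sum_n|\delta\beta_n|\le\varepsilon\sqrt{2N}$. \hfill$\square$

\medskip
As an illustration, take a star enclosed in the sphere of its equatorial radius
$r_e$, and let $r_0=1.1\,r_e$ and $N=300$. With equatorial symmetry this
requires 150 values of $B$. Since $1.1^{-300}<3.9\times10^{-13}$,
Eq.~(\ref{bound}) gives
\be
|\delta z|<1.1\times10^{-13}\,r_e\qquad
\text{for all }r\ge r_0\text{ and all }\theta ,
\ee
for every stellar model. The error does not accumulate with distance, as that
of a path integration does. In practice the accuracy is then set by
$\varepsilon$, that is, by the numerical metric itself. If a code tabulates $B$
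at other angles, the error of interpolating to the $\theta_j$ must be counted
in $\varepsilon$. Inside the sampling curve errors in the data are amplified,
and close to the surface the bounded kernel of (\ref{zformula}) is preferable.

We end this section by showing that the exponential rate cannot be improved.

\begin{theorem}
\label{th:lower}
Consider any rule that estimates $z$ from $N-1$ real linear measurements of
$\rho$, such as values of $\rho$ or of its gradient at arbitrary points. The
measurements may be chosen adaptively. For every $r_0>R$ there is a function
$\rho$ satisfying (A1)--(A3), with $S$ supported in $r\le R$, for which the
error of the rule somewhere on $r=r_0$ is at least
\be
\frac{R}{12\,N^{7/2}}\left(\frac R{r_0}\right)^N .
\ee
\end{theorem}

\noindent\textit{Proof.} We use the dimension count familiar from the theory of
widths \cite{Pinkus}. Set $R=1$ and define the $C^1$ functions
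\be
v_n=-\sin n\theta\times
\begin{cases}(n+1)r^n-n\,r^{n+2},& r\le1,\\ r^{-n},& r\ge1.\end{cases}
\ee
For $r>1$ we have $v_n=\Im u^{-n}$, and for $r<1$ we have
$\Delta v_n=4n(n+1)r^n\sin n\theta$. Since $|\sin n\theta|\le n\sin\theta$,
\be
|v_n|\le n(n+1)\,\varpi,\qquad |\Delta v_n|\le4n^2(n+1)\,\varpi .
\ee
The function $\rho_0=\varpi+v_1/4$ satisfies $\rho_0\ge\varpi/2$, and
$\Delta\rho_0=2\varpi$ for $r<1$.

Apply the rule to $\rho_0$. Its $N-1$ measurements all vanish on some nonzero
combination $v=\sum_{n=1}^Nt_nv_n$, which we normalize by
$(\sum t_n^2)^{1/2}=1/(8N^{7/2})$. Then $\sum n^2(n+1)|t_n|\le1/4$, so
$|v|\le\varpi/4$ and $|\Delta v|\le\varpi$. Both functions $\rho_0\pm v$
therefore satisfy (A1)--(A3), and the rule returns the same answer for both.

On $r=r_0$ their $z$-coordinates differ by $2\sum t_nr_0^{-n}\cos n\theta$. The
root mean square of this difference is at least $\sqrt2\,r_0^{-N}/(8N^{7/2})$.
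For one of the two functions the maximum error is at least half of this, and
$8\sqrt2<12$. \hfill$\square$

\section{Conclusions}
\label{sec:6}

Keeping the integration path in vacuum, as Pappas and Apostolatos prescribed,
is necessary for a faithful transformation, but it is not sufficient in
general. Around a torus with pressure $z$ is multivalued, and around a
nonconvex ball the Weyl coordinates can branch at a regular vacuum point.
Outside the convex hull of the matter neither can happen if the meridional
pressure is nonnegative. There the transformation (\ref{F}) is one-to-one, with
inverse (\ref{inverse}). It can be computed from values of $B$ on a single
curve, with an exponentially small error that is bounded before the stellar
model is known.

Three limitations should be kept in mind. First, convexity refers to the
quasi-isotropic coordinates. It can be read from the computed surface of a
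model, but we have not derived it from hydrostatic equilibrium, and stars with
strong differential rotation can have polar dimples. For these, Theorem
\ref{th:main} says nothing about the vacuum inside the dimples. Second, the
matter in Theorem \ref{th:counter} has $P\ge0$ and positive total mass, but we
have not imposed the other energy conditions on it. Whether the same failure
occurs for a perfect-fluid star of spherical topology is left open. Third, the
optimality in Theorem \ref{th:lower} refers to the whole class (A1)--(A3), and
particular stars may allow faster convergence.

\section*{Appendix: Spherical stars}

For a static spherical star $S$ is $\sin\theta$ times a function of $r$, so
only $a_1$ survives in (\ref{Laurent}). The exterior Schwarzschild metric has
$B=1-M^2/4r^2$, and therefore
\be
F(u)=u+\frac{M^2}{4u},\qquad
z=\left(r+\frac{M^2}{4r}\right)\cos\theta ,
\ee
in agreement with \cite{PA08}. The recipe (\ref{recipe}) is exact in this case
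already for $N=2$. The inverse map is
\be
u=\frac{Z+\sqrt{Z^2-M^2}}{2}
=Z-\frac{M^2}{4Z}-\frac{M^4}{16Z^3}-\frac{M^6}{32Z^5}-\cdots ,
\ee
which agrees with (\ref{invsym}).

The normalization of the pressure integrals can be checked in the Newtonian
limit. There $dp/dr=-m\,m'/(4\pi r^4)$, where $m(r)$ is the enclosed mass, and
(\ref{Laurent}) gives
\be
a_1=8\pi\int p\,r^3dr=-2\pi\int r^4\,\frac{dp}{dr}\,dr
=\frac12\int m\,dm=\frac{M^2}{4},
\ee
as it should, for any equation of state.

\end{document}
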